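\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\noi}{\noindent}
\newcommand{\sh}{\mathrm{sh}_\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{\bf BROWNIAN MOTION PENALIZED BY ITS MAXIMUM, MINIMUM, LOCAL TIME AND DOWN-CROSSINGS: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noi{\bf Abstract.} Let $(A_t)$ be one of the processes $(S_t)$, $(S_t,t)$, $(L_t)$, $(S_t,I_t,L_t)$, $(D_t)$ built from the maximum, minimum, local time and down-crossings of a Brownian motion $(X_t)$. Roynette, Vallois and Yor proved that Wiener measure, weighted by a suitable $f(X_t,A_t)$ and normalized, converges as $t\to\infty$, and they described the limiting law. We give a short proof of both results for all five processes. Four of the limits follow from one formula for the law of the maximum. The fifth follows from a coupling and a reflection inequality. The path decompositions are obtained by differentiating with respect to the weight. Enlargement of filtrations, excursion theory and the theorems of Williams and Pitman are not used.

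\medskip
\noi{\bf Key words and phrases} : penalization, path decomposition, reflection principle, Bessel process, taboo process.

\smallskip
\noi{\bf AMS subject classifications} : 60 G 44, 60 J 55, 60 J 60, 60 J 65.
}

\section{Introduction}

\noi{\bf 1.1} Let $(X_t)$ be the coordinate process on $\Omega=\mathcal C(\mathbb R_+,\mathbb R)$, $(\F_t)$ its filtration, and $P$ the law of Brownian motion started at $0$. Given a non-negative adapted weight $(F_t)$, one looks for a martingale $(M_t)$ such that
\begin{equation}\label{pen}
\lim_{t\to\infty}\frac{E[1_\Gamma F_t]}{E[F_t]}=E[1_\Gamma M_s]=:Q(\Gamma),\qquad s\ge0,\ \Gamma\in\F_s,
\end{equation}
and for a description of $X$ under the probability $Q$ so defined on $\F_\infty$. The main result of Roynette, Vallois and Yor \cite{RVY} answers both questions for the weights below. Our purpose is to prove it more simply.

\medskip
\noi{\bf 1.2} Write $S_t=\max_{[0,t]}X$ and $I_t=-\min_{[0,t]}X$. Let $L$ be the local time at $0$, and $T_y$, $\tau_y$ the first times at which $X$, resp.\ $L$, equals $y$. We keep the four cases of \cite{RVY}, the first of which contains two of the five processes. Statement numbers refer to the arXiv version.

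\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Case & $A_t$ & $F_t$ & Theorems in \cite{RVY}\\ \hline
1 & $S_t$, $(S_t,t)$ & $\psi(S_t)e^{\lambda(S_t-X_t)}$ & 3.6, 3.9, 4.6, 4.7\\ \hline
2 & $L_t$ & $h^+(L_t)1_{\{X_t>0\}}+h^-(L_t)1_{\{X_t<0\}}$ & 3.13, 4.8\\ \hline
3 & $(S_t,I_t,L_t)$ & $\int F_t^{a,b}\,\nu(da,db)$ & 3.18, 4.9, 5.3\\ \hline
4 & $D_t$ & $\Delta G(D_t)$ & 3.21, 4.11\\ \hline
\end{tabular}
\end{center}

\noi{\bf Case 1.} Here $\lambda\ge0$, and $\psi\ge0$ is Borel with $\int_0^\infty\psi(y)e^{-\lambda y}dy=1$. Put $\sh(x)=\sinh(\lambda x)/\lambda$, read as $x$ when $\lambda=0$. The martingale is that of Az\'ema--Yor and Kennedy (see \cite{AY}):
\begin{equation}\label{M1}
M_t=e^{-\lambda^2t/2}\Big\{\psi(S_t)\,\sh(S_t-X_t)+e^{\lambda X_t}\int_{S_t}^\infty\psi(y)e^{-\lambda y}dy\Big\}.
\end{equation}
Other starting points, which \cite{RVY} allows in this case, reduce to $0$ by translating and renormalizing $\psi$.

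\smallskip
\noi{\bf Case 2.} The functions $h^\pm\ge0$ are Borel, $\varphi=(h^++h^-)/2$ has integral $1$ on $\mathbb R_+$, and
\begin{equation}\label{M2}
M_t=X_t^+h^+(L_t)+X_t^-h^-(L_t)+\int_{L_t}^\infty\varphi(y)dy.
\end{equation}

\noi{\bf Case 3.} The measure $\nu$ is a probability on $]0,\infty[^2$. For $a,b>0$ put
\[
c=\frac12\Big(\frac1a+\frac1b\Big),\qquad F^{a,b}_t=e^{cL_t}1_{\{S_t\le a,\,I_t\le b\}},\qquad u_{a,b}(x)=1-\frac{x^+}a-\frac{x^-}b .
\]
Then
\begin{equation}\label{M3}
M_t=\int u_{a,b}(X_t)F_t^{a,b}\,\nu(da,db).
\end{equation}

\noi{\bf Case 4.} Let $a<b$ and $\delta=b-a$. Put $\sigma_0=0$, $\sigma_1=T_b$, and let $\sigma_2,\sigma_3,\dots$ be the subsequent alternate hitting times of $a,b,\dots$ The number of down-crossings is $D_t=n$ on $[\sigma_{2n},\sigma_{2n+2}[$. The distance still to be covered in order to complete the next one is
\[
\rho_t=\delta+|b-X_t|\ \text{ on }[\sigma_{2n},\sigma_{2n+1}[,\qquad \rho_t=X_t-a\ \text{ on }[\sigma_{2n+1},\sigma_{2n+2}[ .
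\]
At time $\sigma_{2n}$ it equals $\ell_n$, where $\ell_0=\delta+|b|$ and $\ell_n=2\delta$ for $n\ge1$. Let $G(n)$ decrease from $G(0)=1$ to $0$. With $\Delta G(n)=G(n)-G(n+1)$ and $Z=\sum_n\ell_n\Delta G(n)$,
\begin{equation}\label{M4}
M_t=\big\{\Delta G(D_t)\rho_t+2\delta\,G(D_t+1)\big\}/Z .
\end{equation}
This is $M_t^{\downarrow,G}/M_0^{\downarrow,G}$ in the notation of \cite{RVY}.

\begin{theo}\label{t1}
In each case $(M_t)$ is a non-negative $P$-martingale with $M_0=1$, and \eqref{pen} holds.
\end{theo}

\noi The formulas show that $M>0$ when the weight function is strictly positive. Two assumptions of \cite{RVY} are not needed: that $h^\pm$ be bounded, and that $\nu$ be supported away from the axes.

\medskip
\noi{\bf 1.3} For $\eps\ge0$ and a Brownian motion $B$, let $R^\eps$ be the solution, positive for $t>0$, of
\begin{equation}\label{bes}
R_t=\eps+B_t+\int_0^t\lambda\coth(\lambda R_s)\,ds .
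\end{equation}
For $\lambda=0$ the drift is $1/R_s$, and $R^\eps$ is the three-dimensional Bessel process. Outside Case~1 we always take $\lambda=0$.

\begin{theo}\label{t2}
\begin{enumerate}
\item In Case 1, $Q=\int_0^\infty Q^y\,\psi(y)e^{-\lambda y}dy$. Under $Q^y$, $X$ is a Brownian motion with drift $\lambda$ up to $g=T_y$, and $y-X_{g+\cdot}$ is an independent copy of $R^0$. Thus under $Q$ the maximum $S_\infty$ has density $\psi(y)e^{-\lambda y}$ and is attained at a single time $g\in\,]0,\infty[$, and $Q^y$ is the law of $X$ given $S_\infty=y$.

\item In Case 2, $Q=\frac12\int_0^\infty\big(h^+(y)Q^{y,+}+h^-(y)Q^{y,-}\big)dy$. Under $Q^{y,\pm}$, $X$ is a Brownian motion up to $g=\tau_y$, and $\pm X_{g+\cdot}$ is an independent copy of $R^0$. Thus under $Q$, $L_\infty$ has density $\varphi$ and $g\in\,]0,\infty[$ is the last zero of $X$.

\item In Case 3, $Q=\int Q^{a,b}\,\nu(da,db)$, where $Q^{a,b}$ is the law of the taboo process
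\begin{equation}\label{taboo}
dX_t=dB_t-\frac{1_{\{X_t>0\}}}{a-X_t}\,dt+\frac{1_{\{X_t<0\}}}{b+X_t}\,dt
\end{equation}
started at $0$. This process stays in $]-b,a[$ and has $S_\infty=a$, $I_\infty=b$, $L_\infty=\infty$. Thus $(S_\infty,I_\infty)$ has law $\nu$ under $Q$, and the $Q^{a,b}$ are the conditional laws.

\item In Case 4, $Q(D_\infty=n)=\ell_n\Delta G(n)/Z$ for $n\ge0$. Given $D_\infty=n$, $X$ is a Brownian motion up to $g=\sigma_{2n}$, and $\rho_{g+\cdot}$ is an independent copy of $R^{\ell_n}$.

\item In each case $X_t-\int_0^t(\partial_xM_s/M_s)\,ds$ is a $Q$-Brownian motion, where $\partial_xM_s$ is the partial derivative of the formula for $M_s$ with respect to $X_s$.
\end{enumerate}
\end{theo}

\noi{\bf 1.4} In \cite{RVY} the martingales are first constructed by stochastic calculus, and \eqref{pen} is derived from five separate asymptotic lemmas. The law $Q$ is then identified by progressive or initial enlargement of filtrations. Section~5 of that paper gives a second derivation in Case~1, from Williams' decompositions \cite{Wi}, and in Case~3, from Girsanov's theorem. The short proof of Williams' theorem by Bruss and Yor \cite{BY} again uses enlargement.

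The sequel \cite{RVY3} reproves the limit in Case~1, for $\lambda=0$, by conditioning on $S_t$, and takes the decomposition from \cite{RVY}. A general theory was later built around a $\sigma$-finite measure on path space \cite{RoY,NRY,NN,Ya}. It covers many other weights. However, that measure has first to be constructed and decomposed, and the limits in Case~3 and in Case~1 with $\lambda>0$ are singular with respect to it.

\medskip
\noi{\bf 1.5} Our proof rests on three observations.
\begin{itemize}
\item One formula for the law of the maximum, valid for all $\lambda\ge0$, gives the limits in Cases~1, 2 and~4. The martingale property is a consequence. Case~4, including its path decomposition, is Case~1 for an unfolded path.
\item The law $Q$ is linear in the weight, and is an elementary Doob transform when the weight lives on a layer $[y,y+\eps[$. Letting $\eps\to0$ produces the decomposition at $g$ from the Markov property at a stopping time.
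\item In Case~3, reflecting the path about $a/2$ or $-b/2$ controls the boundary contribution uniformly in $a,b,t$.
\end{itemize}

Several ingredients are borrowed. Conditioning on $\F_s$ is the scheme of \cite{RVY}, whose Lemma~3.22 also uses the one-time marginal form of the unfolding. Layers with $\lambda=0$ appear in \cite[Proposition~5.1]{RVY}, where their width is fixed and Williams' theorem is applied to them. That $Q^y$ is a derivative in $y$ is noted, as a consequence of the decomposition, in \cite[Remark~1.4]{RVY3}. Confining an extremum to a shrinking interval is a familiar device; see for instance \cite{AD}. The use of Knight's taboo process \cite{Kn} and of its invariant law in Case~3 comes from \cite[Section~5]{RVY}. That argument concerns an unbounded function and has to be integrated against $\nu$; our reflection inequality justifies both steps. The coupling we use is classical \cite[V.54]{RW}.

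Theorems~\ref{t1} and~\ref{t2} are proved in Sections~\ref{s3} and~\ref{s4}. Section~\ref{s5} derives the remaining formulations of \cite{RVY} and qualifies two of them.

\section{Notation}

We fix some conventions and recall standard facts of Brownian calculus \cite{RevY}.
\begin{itemize}
\item $P_x$ is Wiener measure started at $x$. We write $Q[\,\cdot\,]$ for the integral under $Q$, and $m(dz)=e^{-2\lambda z}dz$ on $\mathbb R_+$.

\item A measure has \emph{density} $(M_t)$ if it equals $M_t\cdot P$ on each $\F_t$. Every non-negative $P$-martingale is the density of a unique measure on $(\Omega,\F_\infty)$.

\item (T) \emph{Tanaka's formula.} The process $L-|X|$ is an $(\F_t)$-Brownian motion whose running maximum is $L$.

\item (B) \emph{Doob transform.} Let $W$ be an $(\F_t)$-Brownian motion started at $0$, and $\eps>0$. By Girsanov's theorem, $\eps-W$ is distributed as $R^\eps$ under the law with density
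\[
e^{-\lambda^2t/2}\,\frac{\sh(\eps-W_t)}{\sh(\eps)}\,1_{\{\max_{[0,t]}W<\eps\}} .
\]
The drift in \eqref{bes} is decreasing, so solutions driven by the same $B$ satisfy $|R^\eps-R^0|\le\eps$.

\item (C) \emph{Concatenation.} Let the probabilities $Q',Q''$ have densities $M',M''$. Let $T$ be a stopping time, finite under $P$ and $Q'$, and put $\widehat X=X_{T+\cdot}-X_T$. Under the law with density $M'_{t\wedge T}\,M''_{(t-T)^+}(\widehat X)$, the path up to $T$ is distributed as under $Q'$, and $\widehat X$ is independent of it with law $Q''$. This is the strong Markov property of $P$ at $T$.
\end{itemize}

\section{Penalization and the limiting martingales}\label{s3}

To prove Theorem~\ref{t1} it suffices to find constants $\kappa_t>0$ such that, in $[0,\infty]$,
\begin{equation}\label{crit}
\lim_{t\to\infty}E[1_\Gamma F_t]/\kappa_t=E[1_\Gamma M_s],\qquad s\ge0,\ \Gamma\in\F_s .
\end{equation}
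Indeed $M_0=1$ by inspection, so $E[F_t]\sim\kappa_t$ and \eqref{pen} follows. The left side of \eqref{crit} does not involve $s$, so $M$ is a martingale. This is the argument of the general principle \cite[Theorem~1.1]{RVY}, whose hypotheses give \eqref{crit} by the Markov property and dominated convergence.

\subsection{Case 1 : the maximum}

By the reflection principle, $(S_r,2S_r-X_r)$ has density $\sqrt{2/(\pi r^3)}\,ve^{-v^2/2r}$ on $\{0<z<v\}$. Since $-X_r=(2S_r-X_r)-2S_r$, integration in $v$ gives
\begin{equation}\label{ker}
E\big[e^{-\lambda X_r};S_r\in dz\big]=\kappa_r\,w_r(z)\,m(dz),\qquad
w_r(z)=\frac{\int_z^\infty ve^{\lambda v-v^2/2r}dv}{\int_0^\infty ve^{\lambda v-v^2/2r}dv},
\end{equation}
with $\kappa_r=\frac2r\,e^{\lambda^2r/2}E[(X_r+\lambda r)^+]$. We have $0\le w_r\le1$, and $w_r\to1$ pointwise as $r\to\infty$, because the denominator diverges while its part over $[0,z]$ stays bounded. Also $\kappa_r=\sqrt{2/(\pi r)}$ if $\lambda=0$, and $\kappa_r\sim2\lambda e^{\lambda^2r/2}$ if $\lambda>0$. In both cases $\kappa_{t-s}/\kappa_t\to e^{-\lambda^2s/2}$.

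Put $k(y)=\psi(y)e^{\lambda y}$, so that $F_t=k(S_t)e^{-\lambda X_t}$. The Markov property gives
\[
E[1_\Gamma F_t]=\kappa_{t-s}\,E\Big[1_\Gamma\,e^{-\lambda X_s}\int k\big(S_s\vee(X_s+z)\big)\,w_{t-s}(z)\,m(dz)\Big].
\]
In the limit $w_{t-s}$ may be replaced by $1$: the upper bound is trivial and the lower bound is Fatou's lemma. This proves \eqref{crit} with
\begin{equation}\label{Mk}
M_s=e^{-\lambda X_s-\lambda^2s/2}\int k\big(S_s\vee(X_s+z)\big)\,m(dz).
\end{equation}
Splitting the integral at $z=S_s-X_s$ turns \eqref{Mk} into \eqref{M1}. \qed

\subsection{Case 2 : the local time}

Let $W=L-|X|$ and $\xi=\max_{[s,t]}W-W_s$. By (T) and \eqref{ker} with $\lambda=0$, $\xi$ is independent of $\F_s$ and has density $\kappa_{t-s}w_{t-s}$.

If $\xi<|X_s|$, then $X$ has no zero in $[s,t]$ and $F_t=F_s$. Otherwise $X$ has such a zero, and $L_t=L_s+\xi-|X_s|$. Changing the sign of $X$ after the first of these zeros preserves $P$, $\Gamma$ and $W$, so on this event $F_t$ may be replaced by $\varphi(L_t)$. Hence
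\[
E[1_\Gamma F_t]=\kappa_{t-s}\,E\Big[1_\Gamma\Big(F_s\int_0^{|X_s|}w_{t-s}(z)dz+\int_{|X_s|}^\infty\varphi(L_s+z-|X_s|)\,w_{t-s}(z)dz\Big)\Big].
\]
Replacing $w_{t-s}$ by $1$ as before, we obtain \eqref{crit} with \eqref{M2}. \qed

\subsection{Case 3 : the two extrema and the local time}

Fix $a,b>0$. Write $u=u_{a,b}$, $U_t=u(X_t)$ and $\zeta=T_a\wedge T_{-b}$. Tanaka's formula gives $dU=u'(X)dX-c\,dL$, and $U=1$ on the support of $dL$. Therefore $d(Ue^{cL})=e^{cL}u'(X)dX$. Stopped at $\zeta$, this process is $U_tF^{a,b}_t$. It is a martingale, being dominated on $[0,t]$ by the integrable variable $e^{cL_t}$.

For $x\in\,]-b,a[$, let $Q_x$ have density $U_tF^{a,b}_t/u(x)$ with respect to $P_x$, and put $Q^{a,b}=Q_0$. This Doob transform is a strong Markov process which stays in $]-b,a[$. By Girsanov's theorem its drift is $u'/u$, so it solves \eqref{taboo}. We need two lemmas.

\begin{lemma}\label{lerg}
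For $\Gamma\in\F_s$ and bounded Borel $f$,
\[
\lim_{t\to\infty}Q^{a,b}[1_\Gamma f(U_t)]=Q^{a,b}(\Gamma)\int_0^13v^2f(v)\,dv .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lerg}]
Time reversal on $[0,t]$ preserves the measure $\int P_x\,dx$ and the variable $F^{a,b}_t$. So for $\phi\ge0$, with integrals over $]-b,a[$,
\[
\int u(x)^2Q_x[\phi(X_t)]dx=\int E_x[U_0F^{a,b}_tU_t\,\phi(X_t)]dx=\int E_x[U_0F^{a,b}_tU_t\,\phi(X_0)]dx=\int u^2\phi\,dx .
\]
Thus $\pi(dx)=3u(x)^2dx/(a+b)$ is an invariant probability. Its image under $u$ is $3v^2dv$ on $[0,1]$.

The function $x/u(x)$ maps $]-b,a[$ onto $\mathbb R$ and has derivative $u^{-2}\ge1$. By It\^o's formula, under $Q_x$,
\begin{equation}\label{scale}
d(X/U)=U^{-2}dB .
\end{equation}
For two independent copies started at $x$ and $x'$, the difference of the processes $X/U$ is a continuous local martingale with bracket at least $2t$, so it hits $0$. Coupling the copies at that time gives $Q_x[f(U_t)]-Q_{x'}[f(U_t)]\to0$. Integrate against $\pi(dx')$ and apply the Markov property at $s$.
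\end{proof}

\begin{lemma}\label{lref}
For $t>0$ and $0<\eta\le1/2$,
\[
E[F^{a,b}_t;\,U_t<\eta]\le E[F^{a,b}_t;\,U_t>1-\eta]\le2\,Q^{a,b}(U_t>1-\eta).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lref}]
Let $\gamma_1$ be the hitting time of $\{a/2,-b/2\}$, and $\gamma_{n+1}$ the first visit to this set after the first zero following $\gamma_n$. The events
\[
C_n=\{\gamma_n\le t<\zeta,\ X\text{ has no zero in }[\gamma_n,t]\}
\]
are disjoint and cover $\{t<\zeta,\ U_t<1/2\}$. Reflect the path after $\gamma_n$ about $X_{\gamma_n}$, which is the midpoint of $]0,a[$ or of $]-b,0[$. This preserves $P$ and $C_n$. On $C_n$ it leaves $F^{a,b}_t=\exp(cL_{\gamma_n})$ unchanged and turns $U_t$ into $1-U_t$. Summing over $n$ gives the first inequality. The second holds because $2U_t>1$ on $\{U_t>1-\eta\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} in Case 3]
We have
\[
E[1_\Gamma F^{a,b}_t]=Q^{a,b}\big[1_\Gamma U_t^{-1};\,U_t\ge\eta\big]+E\big[1_\Gamma F^{a,b}_t;\,U_t<\eta\big].
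\]
By Lemma~\ref{lerg} the first term tends to $\frac32(1-\eta^2)Q^{a,b}(\Gamma)$. By both lemmas the second has upper limit at most $6\eta$. Letting $\eta\to0$, we get $E[1_\Gamma F^{a,b}_t]\to\frac32Q^{a,b}(\Gamma)$.

For $\eta=1/2$ each of the two terms is at most $2$, whatever $a,b,t$. We may therefore integrate the limit against $\nu$, which gives \eqref{crit} with $\kappa_t=3/2$ and \eqref{M3}.
\end{proof}

\subsection{Case 4 : the down-crossings}

Put $y_0=0$ and $y_{n+1}=y_n+\ell_n$, and unfold the path by setting $W_t=y_{D_t+1}-\rho_t$. The process $W$ is continuous, $W_0=0$, and $dW=\pm dX$ with a fixed sign on each $[\sigma_j,\sigma_{j+1}[$. So $W$ is a Brownian motion.

For $j\ge1$, $\sigma_j$ is the first passage time of $W$ at $|b|+(j-1)\delta$. Hence $X$ and $W$ generate the same filtration, and $D_t=n$ exactly when $y_n\le\max_{[0,t]}W<y_{n+1}$. Thus $F_t/Z=\psi(\max_{[0,t]}W)$, where
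\begin{equation}\label{step}
\psi=\sum_{n\ge0}\frac{\Delta G(n)}Z\,1_{[y_n,y_{n+1}[}
\end{equation}
has integral $1$. Case~1 applies to $W$, with $\lambda=0$, and \eqref{M1} becomes \eqref{M4}. \qed

\section{Study of the $Q$-processes. An approach via thin layers}\label{s4}

For $y\ge0$ and $\eps>0$ put $k_{y,\eps}=1_{[y,y+\eps[}\,/\,m([y,y+\eps[)$. The following lemma reduces the study of $Q$ to these weights.

\begin{lemma}\label{ldiff}
Suppose that each $m$-integrable Borel $k\ge0$ is assigned a measure $\mathbf Q^k$ on $\Omega$, of mass $\int k\,dm$, depending linearly on $k$. Let $(Q^y)$ be a probability kernel such that, for every $y>0$, the finite-dimensional laws of $\mathbf Q^{k_{y,\eps}}$ converge to those of $Q^y$ as $\eps\to0$. Then $\mathbf Q^k=\int Q^y\,k(y)\,m(dy)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{ldiff}]
Let $\Phi$ be a bounded continuous function of finitely many coordinates. The map $k\mapsto\mathbf Q^k[\Phi]$ extends to a continuous linear form on $L^1(m)$, so it equals $\int kq\,dm$ for some bounded $q$. By Lebesgue's differentiation theorem, $q(y)=\lim_{\eps\to0}\mathbf Q^{k_{y,\eps}}[\Phi]=Q^y[\Phi]$ for almost every $y$. Such functions $\Phi$ determine finite measures on $\Omega$.
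\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
1) Let $\mathbf Q^k$ have density \eqref{Mk}. It is linear in $k$ and has mass $\int k\,dm$. For $k=k_{y,\eps}$, the integrand in \eqref{Mk} at time $t$ is supported by $[y-X_t,y+\eps-X_t[$ before $T_y$, and by $[0,y+\eps-X_t[$ between $T_y$ and $T_{y+\eps}$. Afterwards it vanishes. Since $m([p,p+q[)=e^{-\lambda(2p+q)}\sh(q)$, we find
\[
M_t=\begin{cases}
e^{\lambda X_t-\lambda^2t/2}, & t<T_y,\\[4pt]
e^{\lambda y-\lambda^2t/2}\,\dfrac{\sh(y+\eps-X_t)}{\sh(\eps)}\,1_{\{S_t<y+\eps\}}, & t\ge T_y .
\end{cases}
\]
By (C) and (B), this means:
\begin{equation}\label{layer}
\parbox{0.82\textwidth}{under $\mathbf Q^{k_{y,\eps}}$, $X$ is a Brownian motion with drift $\lambda$ up to $T_y$, and $y+\eps-X_{T_y+\cdot}$ is an independent copy of $R^\eps$.}
\end{equation}
As $|R^\eps-R^0|\le\eps$, this law tends to $Q^y$. Lemma~\ref{ldiff} applies, and $k(y)m(dy)=\psi(y)e^{-\lambda y}dy$. The assertions on $S_\infty$ and $g$ hold because $R^0_t>0$ for $t>0$.

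\smallskip
\noi 2) By linearity and symmetry we may take $h^+=2k$ and $h^-=0$. Let $\mathbf Q^k$ have the corresponding density \eqref{M2}. For $k=k_{y,\eps}$ this density is $1$ up to $\tau_y$. By (C), $X$ is then a Brownian motion up to $\tau_y$, followed by an independent path whose law $Q''$ has density
\[
\eps^{-1}\big(\eps-L_t+2X_t^+\big)1_{\{L_t<\eps\}} .
\]
For functionals of $|X|$, symmetry allows us to replace $2X_t^+$ by $|X_t|$ in this formula. So (T) and (B) show that $|X|+\eps-L$ is distributed as $R^\eps$ under $Q''$. Moreover $0<\eps-L\le\eps$ under $Q''$, and for $t>0$,
\[
Q''(X_t<0)\le P(L_t<\eps)\longrightarrow0\qquad(\eps\to0).
\]
The finite-dimensional laws of $Q''$ therefore tend to those of $R^0$. Conditioning on the path up to $\tau_y$, we see that those of $\mathbf Q^{k_{y,\eps}}$ tend to those of $Q^{y,+}$. Lemma~\ref{ldiff} applies again.

\smallskip
\noi 3) The mixture formula is \eqref{M3}, and we have seen that under $Q^{a,b}$ the process solves \eqref{taboo} and stays in $]-b,a[$. By \eqref{scale}, $X/U$ is a continuous local martingale with infinite bracket. It is thus unbounded above and below, so $S_\infty=a$ and $I_\infty=b$. Finally, for every $l$, $Q^{a,b}(L_t\le l)\le e^{cl}P(\zeta>t)\to0$.

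\smallskip
\noi 4) By \eqref{step}, the law of $W$ under $Q$ is the mixture of the laws \eqref{layer} with $(y,\eps)=(y_n,\ell_n)$, with coefficients $\ell_n\Delta G(n)/Z$. Under the $n$-th of them, $W$, hence $X$, is a Brownian motion up to $\sigma_{2n}$. From then on $y_{n+1}-W$ is an independent copy of $R^{\ell_n}$. It never vanishes, so $D_\infty=n$ and $y_{n+1}-W=\rho$ after $\sigma_{2n}$.

\smallskip
\noi 5) Take the continuous version of the Brownian martingale $M$. Fix a rational $q>0$. From time $q$ until $X$ next meets $S_q$, $-I_q$ or $0$ (or $a$ or $b$ in Case~4), only $t$ and $X_t$ vary in the formula for $M_t$, and the dependence is smooth. On this interval It\^o's formula gives $d\langle M,X\rangle_t=\partial_xM_t\,dt$. These intervals cover almost all times and $\langle M,X\rangle$ is absolutely continuous, so the identity holds on $\mathbb R_+$. Girsanov's theorem concludes the proof.
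\end{proof}

\section{Further remarks}\label{s5}

\begin{enumerate}
\item Let $\lambda>0$ in Case~1, and let $P^{(-\lambda)}$ be the law of Brownian motion with drift $-\lambda$. Letting $r\to\infty$ in \eqref{ker} shows that $S_\infty$ has law $2\lambda m$ under $P^{(-\lambda)}$. The integral in \eqref{Mk} is thus the $P^{(-\lambda)}$-conditional expectation of $k(S_\infty)/2\lambda$ given $\F_s$, and we recover \cite[Theorem~3.9, 3]{RVY}:
\[
Q=\frac{\psi(S_\infty)e^{\lambda S_\infty}}{2\lambda}\cdot P^{(-\lambda)} .
\]

\item The choice $k=2\lambda$ gives $Q=P^{(-\lambda)}$, and the choice $\lambda=0$, $k=k_{0,r}$ gives the law of $r-R^r$. So the two decompositions of Williams that are used in \cite[Section~5]{RVY} come out here as special cases of Theorem~\ref{t2}.

\item In Case~2, $|X_{g+\cdot}|$ is independent of the path before $g$, and the final sign is $\pm$ with probability $\frac12\int_0^\infty h^\pm$. Given $L_\infty=y$, this probability is $h^\pm(y)/(2\varphi(y))$. Unless $h^+$ and $h^-$ are proportional, the independence of the two signed pieces in \cite[Theorem~4.8]{RVY} must therefore be understood conditionally on $L_\infty$.

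\item In Case~3, define $B$ by \eqref{taboo} with $(a,b)=(S_\infty,I_\infty)$. It is an $(\F_t)$-Brownian motion under each conditional law $Q^{a,b}$, hence a $Q$-Brownian motion for $\F_t\vee\sigma(S_\infty,I_\infty)$. When $\nu$ is carried by the diagonal, this is the enlargement formula of \cite[Theorem~4.9]{RVY}.

\item In Case~4, given $D_\infty=n\ge1$, put $R=\rho_{g+\cdot}$. Then $X_{g+\cdot}$ equals $2b-a-R$ until $R$ hits $\delta$, and $a+R$ afterwards. This hitting time is the return of $X$ to $b$, and it is finite with probability $\delta/\ell_n=1/2$. The strong Markov property of $R$ at that time gives the three-piece description of \cite[Theorem~4.11]{RVY}.

That theorem uses the normalization $M_0^{\downarrow,G}=1$. When $a=0$ we have $\ell_0=Z=2\delta$, so $Q(D_\infty=n)=\Delta G(n)$ and the description just given also holds for $n=0$, as stated there. For general levels the first width $\ell_0$ has to be kept, as in Theorem~\ref{t2}. In all cases $g$ is finite, but it vanishes on $\{D_\infty=0\}$.
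\end{enumerate}

\end{document}
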